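\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fl{{\mathfrak l}}
\def\kbar{{\overline{k}}}

\begin{document}
\title[$p$-primary torsion points]{A finiteness property of $p$-primary torsion points on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

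\begin{abstract}
We prove the $p$-primary case of Ih's conjecture, for every divisor, on a class of simple abelian varieties of dimension at least two over number fields: only finitely many torsion points of $p$-power order are $S$-integral with respect to the divisor. The class contains the simple abelian surfaces with quaternionic multiplication ramified at $p$, and the simple CM abelian varieties for which the CM field and the reflex field each have one prime above $p$. The proof rests on Iwasawa theory and uses no archimedean lower bound for the distance from a torsion point to the divisor.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $k$, and let $D$ be a nonzero effective divisor on $A$, defined over $\kbar$. Fix a model of $A$ over $\cO_k$. A point $\xi \in A(\kbar)$ \emph{meets $D$ at} a finite place $v$ if the Zariski closures of $\xi$ and $D$ intersect in the fibre over $v$. If $S$ is a finite set of places containing the archimedean ones, $\xi$ is \emph{$S$-integral with respect to $D$} if it meets $D$ at no place outside $S$.

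Put $\Delta = \End(A_{\kbar}) \otimes \QQ$ and let $p$ be a prime. Call the pair $(A,p)$ \emph{admissible} if
\begin{itemize}
\item $A$ is geometrically simple and $g \ge 2$;
\item $\Delta \otimes \QQ_p$ is a division algebra of dimension $2g$ over $\QQ_p$;
\item when $g \ge 3$, $\Delta$ is a CM field and the reflex field of $A$ has only one prime above $p$.
\end{itemize}

\begin{theorem} \label{Main}
Let $(A,p)$ be admissible. For every nonzero effective divisor $D$ on $A$ and every $S$, only finitely many points of $A[p^\infty]$ are $S$-integral with respect to $D$.
\end{theorem}

The theorem applies to every simple abelian surface with quaternionic multiplication, at each prime dividing the discriminant of $\Delta$. It applies to every simple CM abelian surface at the primes inert in $\Delta$, which have positive density. For examples of arbitrarily large dimension, take the Jacobian of $y^2 = x^\ell + 1$, with $\ell \ge 5$ prime, and let $p$ be $\ell$ or a primitive root modulo $\ell$.

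We obtain Theorem \ref{Main} from a sharper statement, which locates a place where $\xi$ meets $D$. It is in the spirit of the theorems on primitive divisors of Schinzel \cite{Schinzel} and Cheon--Hahn \cite{CH}.

\begin{theorem} \label{Sharp}
Let $(A,p)$ be admissible and let $D$ be a nonzero effective divisor. There is a constant $C$ such that, for all large $m$, every point of order $p^m$ meets $D$ at some place $\fl \nmid p$ of $k$ whose residue degree in $k(A[p^m])$ is at most $C$.
\end{theorem}

Ih conjectured that on any abelian variety the torsion points which are $S$-integral with respect to $D$ are not Zariski dense, unless every component of $D$ is a torsion translate of an abelian subvariety. Baker, Ih and Rumely \cite{BIR} stated this conjecture and proved it for elliptic curves. For simple $A$ with $g \ge 2$ it predicts, in view of Raynaud's theorem \cite{Ray}, that there are only finitely many such points for every $D$. Theorem \ref{Main} is the $p$-primary part of that prediction, just as Bogomolov's theorem \cite{Bog} is the $p$-primary part of the Manin--Mumford conjecture. We do not prove the full conjecture: points of arbitrary order, and pairs which are not admissible, are not covered.

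The method of \cite{BIR} needs a lower bound, better than Liouville's, for the archimedean distance from a torsion point to $D$. In dimension one this comes from linear forms in logarithms. In higher dimension no such bound is known for a general divisor, and we argue differently.

In outline, an $S$-integral point $\xi$ of order $p^m$ gives an $S$-unit $R(\xi)$ of $k(A[p^m])$, where $R$ is a fixed rational function. We take its norm down a bounded number of steps of the division tower. Because $A$ is supersingular above $p$ and the tower has dimension at least three, the norm is locally a high power at every place above $p$. It therefore defines an unramified Kummer extension of $k(A[p^\infty])$. The unramified Iwasawa module is torsion, and we deduce that after boundedly many further steps the norm is a high power globally. But this norm is the value at $\xi$ of one of finitely many rational functions, none of which is such a power. Nonarchimedean equidistribution shows that this can happen only finitely often.

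In \S\ref{SecMain} we state these three steps and deduce the theorems. The steps are proved in \S\S\ref{SecLocal}--\ref{SecHilbert}.

We use the following notation. Let $T$ be the $p$-adic Tate module of $A$, put $V = T \otimes \QQ_p$, and identify $A[p^\infty]$ with $V/T$. Put
\[
F_n = k(A[p^n]), \quad F = \bigcup_n F_n, \quad G = \Gal(F/k), \quad G_n = \Gal(F/F_n).
\]
Write $\Nm^m_n$ for the norm from $F_m$ to $F_n$. For a place $w$ of $F$, let $F_w$ be the union of the completions $F_{n,w}$. Let $\fg \subset \End(V)$ be the Lie algebra of $G$, let $d$ be its dimension, and put $L = \fg \cap \End(T)$. As $A$ is geometrically simple, a proper closed subset of $A$ contains only finitely many torsion points \cite{Ray}. We discard such points without comment when evaluating rational functions.

\section{Ih's conjecture for $p$-primary torsion}

\subsection{The finiteness theorem} \label{SecMain}

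Two examples show that some hypotheses on $A$ are needed if every divisor is to be allowed.

A) Let $E$ be an elliptic curve, let $D = (0)$, and let $S$ contain the bad places and those above $p$. Every nonzero point of $E[p^\infty]$ is $S$-integral. If $E$ has complex multiplication and $p$ is inert, the only admissibility condition that fails is $g \ge 2$. Here $d = 2$.

B) Simplicity cannot be dropped: take $A = E \times E$ and $D = \{0\} \times E$.

From now on $(A,p)$ is admissible. Thus $\Delta$ is a CM field of degree $2g$ (the \emph{CM case}), or $g = 2$ and $\Delta$ is an indefinite quaternion algebra over $\QQ$ (the \emph{QM case}). In both cases $A$ has potentially good reduction everywhere.

The field $F$ contains $\mu_{p^\infty}$, so the residue degree in $F_m$ of a fixed place $\fl \nmid p$ tends to infinity with $m$. Hence Theorem \ref{Sharp} implies Theorem \ref{Main}, and does not depend on the model. To prove it we may replace $k$ by a finite extension and $D$ by one of its components. So assume that $D$ is geometrically irreducible and reduced, that $D$ and all endomorphisms of $A$ are defined over $k$, and that the model is an abelian scheme $\cA/\cO_k$. Replacing $k$ by $F_s$ for a large $s \ge 2$, we may also assume that
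\begin{equation} \label{Exp}
G = G_s, \qquad G_n = \exp(p^n L) \quad \text{for $n \ge s$.}
\end{equation}
Then $G$ is a uniform pro-$p$ group. For fixed $r$ and large $m$, the map $x \mapsto \exp(p^{m-r}x)$ identifies $L/p^rL$ with $G_{m-r}/G_m$, and $\exp(p^{m-r}x) \equiv 1 + p^{m-r}x \pmod{p^m}$. By the Weil pairing, there is a constant $c_0$ with $\mu_{p^{n-c_0}} \subset F_n$ for $n \ge c_0$.

We will need the following standard facts.

\begin{proposition} \label{Facts}
$A)$ Every nonzero element of $\fg$ is invertible on $V$, the scalars lie in $\fg$, and $d \ge 3$.

$B)$ The reduction of $A$ at each place $v \mid p$ is supersingular.

$C)$ There are a place $\fl \nmid p$ of $k$, a power $q > 1$ of its norm, and an element $\sigma \in G$, such that $\sigma$ acts on $A[p^\infty]$ as an isogeny $\pi \in \End(A)$ of degree greater than $1$, and induces the $q$-th power map on the residue field of every place of $F$ above $\fl$.

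$D)$ Let $\fh \subset \fg$ be the Lie algebra of an inertia group above $p$. Either $\fh = \fg$, or $g = 2$ and $\fh$ lies in a quadratic field extension $E \subset \End(V)$ of $\QQ_p$ which commutes with $\Delta$.
\end{proposition}

\begin{proof}
The space $V$ has dimension one over $\Delta_p = \Delta \otimes \QQ_p$. So the commutant $\Delta'$ of $\Delta_p$ is a division algebra, and $\fg \subset \Delta'$. This gives the first assertion of A).

Consider the CM case, with reflex field $K^*$. By the theory of complex multiplication \cite[\S 7]{ST}, $G$ is abelian, and the inertia group at $v \mid p$ acts through the reflex norm of an open subgroup of the units of the completion of $K^*$ under $v$. In particular $\fh$ contains the scalars. The inertia groups above $p$ generate an open subgroup of $G$. So if $K^*$ has one prime above $p$, then $\fh = \fg$. The dimension $d$ is the rank of the CM type, and $2 + \log_2 g \le d \le g+1$ because the type is simple \cite{Ribet}.

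Suppose that $g = 2$ and $\fh \ne \fg$. Then $\fh = \QQ_p + \QQ_p x$ for some $x \in \Delta'$. By Sen's theorem \cite{Sen}, $\fh \otimes \CC_p$ contains the projector defined by the Hodge--Tate decomposition of $V$, which is not a scalar. Hence $x$ has degree two over $\QQ_p$. This proves A) and D).

The field $\Delta_p$, of degree $2g$, acts up to isogeny on the $p$-divisible group of the reduction at $v$. This group has height $2g$, so it has a single slope, which is $1/2$ by symmetry. This proves B). For C), take $\fl$ prime to $p$ and to the conductor of the order $\End(A)$. Its Frobenius acts as a Weil number in $\Delta$, a power of which lies in $\End(A)$.

Now consider the QM case. A nonabelian Lie subalgebra of the quaternion division algebra $\Delta'$ contains all elements of trace zero: if $z = [x,y] \ne 0$, these are spanned by $z$, $[x,z]$ and $[y,z]$. The determinant of $V$ is the square of the cyclotomic character, so both $\fg$ and $\fh$ contain elements of nonzero trace. Each of them is therefore abelian or equal to $\Delta'$. An abelian subalgebra lies in a quadratic subfield, and so has a commutant of dimension at least $8$. By Faltings' theorem \cite{Fal} the commutant of $\fg$ is $\Delta_p$, so $\fg = \Delta'$. This proves A) and D).

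If $\ell$ is a prime ramified in $\Delta$, then $\Delta \otimes \QQ_\ell$ has no nonzero module of dimension at most two. So the reductions of $A$ above $\ell$ have $\ell$-rank zero and, being surfaces, are supersingular. Taking $\ell = p$ gives B). As $\Delta$ is indefinite, it is also ramified at some $\ell \ne p$. At a place $\fl \mid \ell$, a power $\sigma$ of Frobenius acts as an integer greater than $1$. Being central, $\sigma$ is the same for all places of $F$ above $\fl$. This proves C).
\end{proof}

Here are the three steps of the argument.

\begin{proposition}[Local powers] \label{Local}
Let $R \in k(A)^\times$ and $j \ge 1$. There is an $r_1 \ge j$ such that, for all large $m$ and all $\xi$ of order $p^m$, the number $\Nm^m_{m-r_1} R(\xi)$ is a $p^j$-th power in $F_w$ for every place $w \mid p$ of $F$.
\end{proposition}

\begin{proposition}[Global powers] \label{Global}
There is an integer $\mu \ge 0$, depending only on $F/k$, with the following property. For every $j > \mu$ there is an $r_2$ such that, for all large $n$, if $a \in F_n^\times$ and $F(a^{1/p^j})/F$ is everywhere unramified, then $\Nm^n_{n-r_2}(a)$ is a $p^{j-\mu}$-th power in $F$.
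\end{proposition}

\begin{proposition}[Values which are not powers] \label{Hilbert}
Let $e \ge 1$, and let $\Phi \in F(A)^\times$ be a function whose divisor is not divisible by $p^e$. Then $\Phi(\xi)$ is a $p^e$-th power in $F$ for only finitely many $\xi \in A[p^\infty]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Sharp}]
The stabilizer $\Stab(D)$ is finite, since $A$ is simple. By Proposition \ref{Facts}.A there is an integer $h \equiv 1 \pmod p$, with $h^2 > \#\Stab(D)$, such that multiplication by $h$ belongs to $G$. The operator $[h]^*$ acts as $h^2$ on the N\'eron--Severi group and as $h$ on $\operatorname{Pic}^0(A)$. So there is an $R \in k(A)^\times$ with
\begin{equation} \label{DivR}
\dv(R) \ = \ [h^2]^*D - (h+h^2)[h]^*D + h^3 D .
\end{equation}
For $r \ge 1$ and $\tau \in T \setminus pT$, put
\[
\Phi_{r,\tau}(P) \ = \ \prod_{x \in L/p^rL} R(P + p^{-r}x\tau) \ \in \ F(A)^\times .
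\]
This function depends only on $r$ and on $\tau$ modulo $p^rT$. If $\xi = p^{-m}\tau$, with $m$ large in terms of $r$, the description of $G_{m-r}/G_m$ after (\ref{Exp}) gives
\begin{equation} \label{NormPhi}
\Nm^m_{m-r} R(\xi) \ = \ \Phi_{r,\tau}(\xi) .
\end{equation}

We claim that there is an $e$, independent of $r$ and $\tau$, such that $\dv(\Phi_{r,\tau})$ is not divisible by $p^e$. Let $N$ be $h$ or $h^2$, and let $D'$ be a translate of $D$. With respect to any polarization,
\[
\deg([N]D') \ = \ \frac{N^{2g-2} \deg D}{\#(\Stab(D) \cap A[N])} \ > \ \deg D .
\]
So $D'$ is not a component of $[N]^*D$. The multiplicity of $D$ in $\dv(\Phi_{r,\tau})$ is therefore $h^3 \nu$, where $\nu \ge 1$ is the number of $x \in L/p^rL$ with $p^{-r}x\tau \in \Stab(D)$.

Choose $c_1$ so that $p^{c_1}$ kills the $p$-part of $\Stab(D)$. By Proposition \ref{Facts}.A and compactness, there is a $c_2$ such that $x\tau \notin p^{c_2}T$ whenever $x \in L \setminus pL$ and $\tau \in T \setminus pT$. Every $x$ counted by $\nu$ is thus killed by $p^{c_1+c_2}$ in $L/p^rL$. Hence $\nu \le p^{d(c_1+c_2)}$, and the claim holds with $e = d(c_1+c_2)+1$.

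Now put $j = \mu + e$, and take $r_1$ and $r_2$ from Propositions \ref{Local} and \ref{Global}. A place which splits completely in $F_{m-r_1}$ has residue degree at most $p^{r_1}$ in $F_m$. So it suffices to prove that the following set $\Xi$ is finite: it consists of the points $\xi$, of any order $p^m$, which meet $D$ at no place $\fl \nmid p$ splitting completely in $F_{m-r_1}$.

Take $\xi \in \Xi$ with $m$ large, and put $n = m - r_1$ and $a = \Nm^m_n R(\xi)$. We check that $F(a^{1/p^j})/F$ is unramified. At places above $p$ this follows from Proposition \ref{Local}, and $F$ has no real places. Let $\fl \nmid p$ be a finite place of $k$. It is unramified in $F$, and it is enough to show that the valuations of $a$ above $\fl$ are divisible by $p^j$.

Suppose first that $\fl$ does not split completely in $F_n$. A Frobenius element at $\fl$ then has the form $\exp(p^i x)$ with $x \in L \setminus pL$ and $i < n$. Its orders in $G/G_n$ and $G/G_m$ are $p^{n-i}$ and $p^{m-i}$. So each place above $\fl$ has residue degree $p^{r_1}$ in $F_m/F_n$, and the valuation of any norm is divisible by $p^{r_1}$, hence by $p^j$.

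Suppose next that $\fl$ splits completely in $F_n$. Its norm is then congruent to $1$ modulo $p^{n-c_0}$. As $m$ is large, $\fl$ is not one of the finitely many places over which the divisor of $R$ on $\cA$ has a vertical component. The points $\xi$, $h\xi$ and $h^2\xi$ are conjugate over $k$, so none of them meets $D$ at $\fl$. By (\ref{DivR}), $R(\xi)$ is a unit at every place above $\fl$, and so is $a$.

Put $r = r_1 + r_2$ and write $\xi = p^{-m}\tau$. By Proposition \ref{Global} and (\ref{NormPhi}), $\Phi_{r,\tau}(\xi)$ is a $p^e$-th power in $F$. Since $r$ is fixed, there are only finitely many functions $\Phi_{r,\tau}$. Applying Proposition \ref{Hilbert} to each of them shows that $\Xi$ is finite.
\end{proof}

Earlier work on Ih's conjecture beyond \cite{BIR} concerns curves, tori and function fields. Grant and Ih \cite{GI} extended the one-dimensional results to division points. For $\GG_m^n$, Dimitrov and Habegger \cite{DH} proved the case of units for polynomials all of whose conjugates are essentially atoral, and Schefer \cite{Schefer} extended this to $S$-units. Atorality is a condition which makes an archimedean distance bound available. Without it, Dimitrov \cite{Dim} obtained such a bound with boundedly many exceptions of each order. De Jong, Looper and Shokrieh \cite{JLoS} proved an analogue of the conjecture for abelian varieties over global function fields. Over number fields, the archimedean logarithmic equidistribution which would imply the conjecture is open; see \cite{JLaS}. We know of no result in the literature which treats every divisor on a simple abelian variety of dimension at least two over a number field.

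\subsection{Norms are local powers} \label{SecLocal}

Let $Z$ be an effective divisor on $A$ defined over a number field $k' \supset k$, and let $v$ be a finite place of $k'$. For $P \in A(\CC_v)$ put $\delta_v(P,Z) = |f(P)|_v$, where $f$ is a local equation, at the reduction of $P$, of the closure of $Z$ in $\cA \otimes \cO_{k'}$. This extends to a continuous function from the Berkovich space of $A$ over $\CC_v$ to $[0,1]$. It vanishes on $Z$, and equals $1$ at the Gauss point, the point reducing to the generic point of the special fibre.

We use the following form of the equidistribution theorem for small points (\cite{CL}, \cite[Theorem 3.1]{Yuan}).

\begin{proposition}[Chambert-Loir, Yuan] \label{Equi}
Let $W \to A$ be a finite surjective morphism over $k'$, with $W$ geometrically integral. There is a probability measure on the Berkovich space of $W$ over $\CC_v$ towards which the $\Gal(\kbar/k')$-orbits of every sequence of points lying over distinct torsion points equidistribute. For $W = A$ it is the Dirac mass at the Gauss point.
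\end{proposition}

Here the theorem is applied to the pullback of a symmetric ample line bundle with its canonical metrics. Both $W$ and the points have height zero, and the sequence is generic by \cite{Ray}. In particular,
\begin{equation} \label{Mean}
\text{the mean of $\delta_v(\,\cdot\,,Z)$ over the Galois orbit of $\xi$ tends to $1$}
\end{equation}
as the order of the torsion point $\xi$ grows. Above $p$ we need this for each conjugate separately.

\begin{lemma} \label{Gauss}
Let $v \mid p$ be a place of $k$ and let $Z$ be an effective divisor over $k$. Then $\delta_v(\xi,Z) \to 1$ as the order of $\xi \in A[p^\infty](\CC_v)$ tends to infinity.
\end{lemma}

\begin{proof}
Let $\fh$ be as in Proposition \ref{Facts}.D. If $\fh = \fg$, the decomposition group has finite index in $G$. The local orbit of $\xi$, on which $\delta_v$ is constant, then makes up a proportion of the global orbit which is bounded below. Since $\delta_v \le 1$, the lemma follows from (\ref{Mean}).

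Otherwise $g = 2$. Let $K$ be a finite extension of the completed maximal unramified extension of $k_v$ whose Galois group acts on $V$ through $E^\times$. Fix $\tau_0 \in T \setminus pT$ and put $V_0 = E\tau_0$. By Tate \cite[Proposition 12]{Tate}, there are a $p$-divisible group $\Gamma$ over $\cO_K$ and a homomorphism $\iota : \Gamma \to \cA[p^\infty]$ which identifies the Tate module of $\Gamma$ with $V_0 \cap T$. Choose $b_0 \in \End(A)$ with $V = V_0 \oplus b_0V_0$. By Tate's full faithfulness theorem, $(\iota, b_0\iota) : \Gamma^2 \to \cA[p^\infty]$ is an isogeny. So $\Gamma$ is a formal group of dimension one and height two, and $\iota$ has nonzero reduction. Let $z$ be a coordinate on $\Gamma$.

Let $B$ be the compact set of elements of $\End(A) \otimes \ZZ_p$ not divisible by $p$. Each of them is an isogeny of $\cA[p^\infty]$. Let $f$ be a local equation of the closure of $Z$ at the origin of the special fibre $\widetilde{A}$. For $b \in B$ put
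\[
\varphi_b \ = \ f \circ b \circ \iota \ \in \ \cO_K[[z]] .
\]

We claim that $\varphi_b$ has nonzero reduction. Let $H \subset \widetilde{A}$ be the Zariski closure of the image of the map $\Spec \overline{\FF}_p[[z]] \to \widetilde{A}$ given by $b\iota$. It is irreducible and nonzero. It is closed under addition, because $b\iota$ is a homomorphism and $\overline{\FF}_p[[z]] \otimes \overline{\FF}_p[[z']]$ injects into $\overline{\FF}_p[[z,z']]$. So $H$ is an abelian subvariety. If the claim fails, then $f$ vanishes on $H$, and $H$ is an elliptic curve, necessarily supersingular. The reduction $\widetilde{\Gamma} \to H[p^\infty]$ of $b\iota$ is then an isogeny. Thus it comes from an isogeny of elliptic curves $H' \to H$ and an identification $H'[p^\infty] = \widetilde{\Gamma}$. By the Serre--Tate theorem \cite[Theorem 1.2.1]{Katz} and Grothendieck's algebraization theorem, $\Gamma$ and $b\iota$ define an elliptic curve over $\cO_K$ with a nonzero homomorphism to $\cA$. This contradicts the geometric simplicity of $A$, and proves the claim.

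For each $M$, the reduction of $\varphi_b$ modulo $z^M$ is a locally constant function of $b$. By compactness, the reductions of the $\varphi_b$ vanish to order at most some fixed $M$ at $z = 0$. Therefore $|\varphi_b(z)|_v \ge |z|_v^M$ whenever $|z|_v < 1$ and $|z|_v^M$ exceeds the absolute value of a uniformizer of $K$.

Since $V = \Delta_p\tau_0$, every $\xi \in A[p^\infty]$ equals $b\iota(\gamma)$ for some $b \in B$ and some torsion point $\gamma$ of $\Gamma$, of order at least that of $\xi$. As this order grows, $|z(\gamma)|_v \to 1$. Hence $\delta_v(\xi,Z) = |\varphi_b(z(\gamma))|_v \to 1$.
\end{proof}

The first half of the next proof is a variant of the congruence satisfied by Coleman's norm operator \cite{Coleman}. The second half is a trace estimate of the kind introduced by Tate \cite{Tate}.

\begin{proof}[Proof of Proposition \ref{Local}]
By Proposition \ref{Facts}.B, a power of the Frobenius endomorphism of each reduction above $p$ is multiplication by a power of $p$. So we can choose $t \ge j$ such that, for every $v \mid p$, the map $[p^t]$ reduces to the $p^{2t}$-power Frobenius map.

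Fix $v \mid p$. All points of $A[p^\infty]$ reduce to the origin. The local ring of $\cA$ at the origin of the fibre over $v$ is factorial. So $R = \lambda f_1/f_2$, where $\lambda \in k^\times$ and the $f_i$ are elements of this ring with nonzero reduction. The norm of $\lambda$ over $t$ steps is $\lambda^{p^{dt}}$, a $p^j$-th power. It remains to treat $f = f_1$ and $f = f_2$.

Choose $\rho < 1$, at least the absolute value of a uniformizer of $k_v$, such that the points of $A[p^t]$ are congruent to the origin modulo the ideal $\mathfrak{a} = \{y \in \CC_v : |y|_v \le \rho\}$. Under any $k$-embedding of $F$ in $\CC_v$,
\[
f(\xi + \eta) \equiv f(\xi) \quad (\eta \in A[p^t]), \qquad f(p^t\xi) \equiv f(\xi)^{p^{2t}} \pmod{\mathfrak{a}} .
\]
The group $G_{m-t}/G_m$ has order $p^{dt}$ and moves $\xi$ by elements of $A[p^t]$. Hence
\begin{equation} \label{Cong}
\Nm^m_{m-t} f(\xi) \ \equiv \ f(\xi)^{p^{dt}} \ \equiv \ f(p^t\xi)^{p^{(d-2)t}} \pmod{\mathfrak{a}} .
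\end{equation}
Since $d \ge 3$, the right side is a $p^j$-th power in $F_{m-t}$. By Lemma \ref{Gauss}, its absolute value is at least $\rho^{1/2}$ when $m$ is large. Let $u \in F_{m-t}$ be the quotient of the left side of (\ref{Cong}) by the right side. Then $|u-1|_v \le \rho^{1/2}$ under every embedding. In particular, the $p$-adic logarithm of $u$ is bounded independently of $\xi$ and the embedding.

Normalize $\ord$ by $\ord(p) = 1$. For $w \mid v$, the different of $F_{n,w}/k_v$ has valuation at most $n + 1/(p-1)$, by Fontaine's bound for finite flat group schemes killed by $p^n$ \cite{Fontaine}. Its valuation is at least $n - O(1)$, since $\mu_{p^{n-c_0}} \subset F_n$. So the different of $F_{n,w}/F_{n-i,w}$ has valuation at least $i - c$, with an integer $c$ independent of $n$, $i$ and $w$. Consequently the trace of an integer in this extension is divisible by $p^{i-c}$.

Put $u' = \Nm^{m-t}_{m-t-i}(u)$. At a place $w \mid v$, the logarithm of $u'$ is a sum of local traces of $\log u$. We can therefore fix $i$, independent of $\xi$ and valid for all $v$, such that $\ord(\log u') \ge j+2$. As $u'$ is a principal unit,
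\[
u' \ = \ \zeta \cdot \exp(p^{-j}\log u')^{p^j}
\]
with $\zeta \in \mu_{p^\infty}$. This is a $p^j$-th power in $F_w$. The proposition follows with $r_1 = t + i$.
\end{proof}

\begin{remark}
The condition on the reflex field is needed only for Lemma \ref{Gauss}. If the closure of $D$ misses the origin above $p$, then $f_1$ and $f_2$ can be taken to be units and the lemma is superfluous. So for any geometrically simple CM abelian variety with $g \ge 2$, and any $D$ not containing $0$, Theorems \ref{Main} and \ref{Sharp} hold for all but finitely many of the primes $p$ inert in $\Delta$.
\end{remark}

\subsection{Norms of unramified Kummer classes} \label{SecGlobal}

Put $\Lambda = \ZZ_p[[G]]$ and $\Omega = \FF_p[[G]]$, and let $I$ be the augmentation ideal of $\Omega$. Choose a basis $x_1, \ldots, x_d$ of $L$ and put $g_i = \exp(p^s x_i)$. Since $G$ is uniform, $\Lambda$ and $\Omega$ are noetherian domains, and the $I$-adic graded ring of $\Omega$ is the polynomial ring $\FF_p[t_1, \ldots, t_d]$, where $t_i$ is the class of $g_i - 1$ \cite[Chapter 7]{DDMS}.

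\begin{lemma} \label{Kill}
Let $Y$ be a finitely generated torsion $\Omega$-module, and let $p^r > d$. For all large $n$, the sum $N_n$ of the elements of $G_{n-r}/G_n$ annihilates the module of coinvariants $Y_{G_n}$.
\end{lemma}

\begin{proof}
Take finitely many generators of $Y$, and for each a nonzero element of $\Omega$ which kills it. The product of the leading forms of these elements is a nonzero homogeneous polynomial $P$ which annihilates $\gr Y$, because $\gr Y$ is generated in degree zero.

Put $q = p^{n-s}$. The element $(g_i-1)^q = g_i^q - 1$ kills $Y_{G_n}$. So $\gr(Y_{G_n})$ is a module, generated in degree zero, over
\[
\FF_p[t_1, \ldots, t_d]/(P, t_1^q, \ldots, t_d^q) .
\]
Over $\overline{\FF}_p$, a linear change of variables makes $P$ monic in $t_d$, and it preserves the ideal $(t_1^q, \ldots, t_d^q)$. This ring therefore vanishes in degrees at least $(d-1)q + \deg P$. As $I$ acts nilpotently on $Y_{G_n}$, it follows that $I^{(d-1)q + \deg P}$ kills $Y_{G_n}$.

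On the other hand, $G_{n-r}/G_n$ is the product of the cyclic groups of order $p^r$ generated by the $g_i^{q/p^r}$. So in $\FF_p[G/G_n]$,
\[
N_n \ = \ \prod_{i=1}^d (g_i-1)^{q - q/p^r} .
\]
Since $p^r > d$, we have $d(q - q/p^r) \ge (d-1)q + \deg P$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Global}]
Let $X$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $F$. The extension $F/k$ is unramified outside $p$ and contains $\mu_{p^\infty}$, and its group is a torsion-free pro-$p$ Lie group. For such extensions $X$ is a finitely generated torsion $\Lambda$-module. This is due to Greenberg \cite{Greenberg} when $G$ is abelian; for the general case see \cite{OV} or \cite[Lemma 3.4]{HS}.

As $X$ is noetherian, its $p$-power torsion is killed by some $p^\mu$. Then $p^\mu X$ has no $p$-torsion, so each of its elements is killed by an element of $\Lambda \setminus p\Lambda$. Hence $Y = p^\mu X/p^{\mu+1}X$ is a torsion $\Omega$-module, and $p^iX/p^{i+1}X \cong Y$ for all $i \ge \mu$. Fix $r$ with $p^r > d$.

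For $a$ as in the proposition, let $\chi_a : X \to \mu_{p^j}$ be its Kummer character. If $\sigma \in G$ fixes $\mu_{p^j}$, then $\chi_{\sigma a}(y) = \chi_a(\sigma^{-1}y)$. For large $n$, it follows that $\chi_a$ factors through $X_{G_n}$. Moreover $a' = \Nm^n_{n-r}(a)$ again gives an unramified extension, with character $\chi_{a'} = \chi_a \circ N_n$.

Suppose that $\chi_a$ is trivial on $p^{i+1}X$, where $i \ge \mu$. Its restriction to $p^iX$ then factors through $Y_{G_n}$. By Lemma \ref{Kill}, $\chi_{a'}$ is trivial on $p^iX$.

Initially $\chi_a$ is trivial on $p^jX$. Apply the last step $j - \mu$ times, and put $r_2 = (j-\mu)r$ and $a'' = \Nm^n_{n-r_2}(a)$. The character of $a''$ is killed by $p^\mu$, so $(a'')^{p^\mu}$ is a $p^j$-th power in $F$. Since $\mu_{p^\infty} \subset F$, the number $a''$ is a $p^{j-\mu}$-th power in $F$.
\end{proof}

\subsection{Values at torsion points are not powers} \label{SecHilbert}

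Proposition \ref{Hilbert} is a case of Hilbert irreducibility at torsion points. Such theorems were proved for tori by Dvornicich and Zannier \cite{DZ}, and Zannier raised the question for abelian varieties \cite{Zannier}. We give a direct proof of the case we need. As in the work of Amoroso and Dvornicich \cite{AD}, it exploits a Frobenius congruence which holds at all places above one prime.

\begin{proof}[Proof of Proposition \ref{Hilbert}]
Take $\fl$, $q$, $\sigma$ and $\pi$ as in Proposition \ref{Facts}.C. Raising $q$, $\sigma$ and $\pi$ to a common power, we may assume that $\sigma$ fixes $\Phi$. Put $\Psi = (\Phi \circ \pi)/\Phi^q$.

The divisor of $\Psi$ is not divisible by $p^e$. To see this, let $Z_0$ be the sum of the prime divisors whose multiplicity in $\dv(\Phi)$ is not divisible by $p^e$. If $\pi^*\dv(\Phi) \equiv q \dv(\Phi) \pmod{p^e}$, then $\pi^*Z_0 = Z_0$, because $\pi$ is \'etale and $p \nmid q$. Taking self-intersection numbers gives $\deg(\pi) \cdot Z_0^g = Z_0^g$. This is impossible, since a nonzero effective divisor on a simple abelian variety is ample.

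Let $Z$ be the support of $\dv(\Psi)$. The equation $z^{p^e} = \Psi$ defines a $\mu_{p^e}$-torsor $U$ over $A \setminus Z$. It is geometrically nontrivial, so each of its geometric components is stable under $z \mapsto \zeta z$, where $\zeta$ is a primitive $p$-th root of unity.

Suppose that $\Phi(\xi_i) = b_i^{p^e}$ for infinitely many distinct $\xi_i \in A[p^\infty]$, with $b_i \in F^\times$. Put $z_i = \sigma(b_i)/b_i^q$. Since $\sigma(\Phi(\xi_i)) = \Phi(\pi\xi_i)$, the points
\[
P_i = (\xi_i, z_i), \qquad P_i' = (\xi_i, \zeta z_i)
\]
lie on $U$. After passing to a subsequence, they all lie on one component $U_0$. Let $W \supset U_0$ be the normalization of $A$ in the function field of $U_0$. Choose a number field $k' \supset k$ over which these objects are defined, and a place $v$ of $k'$ above $\fl$.

Let $\lambda \in k$ be a uniformizer at $\fl$. It is also a uniformizer at every place $w$ of $F$ above $\fl$. Write $b_i$ as a power of $\lambda$ times a $w$-adic unit, and apply the Frobenius congruence to that unit. We find that $z_i$ is a power of $\lambda$ times a unit congruent to $1$ modulo $\lambda$.

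On the Berkovich space of $\GG_m$ over $\CC_v$, define
\[
\theta(z) \ = \ \min\bigl(1, \ \inf_{n \in \ZZ} |\lambda^{-n}z - 1|_v\bigr) .
\]
This function is continuous, as the $n$-th term is at least $1$ unless $|z|_v = |\lambda|_v^n$. By the previous paragraph, $\theta(z) \le |\lambda|_v$ at every conjugate of $P_i$ over $k'$. Since $\zeta \not\equiv 1$ at places above $\fl$, we have $\theta(z) = 1$ at every conjugate of $P_i'$.

The product of $\theta(z)$ with the pullback of $\delta_v(\,\cdot\,,Z)$, extended by zero over $Z$, is continuous on the Berkovich space of $W$. Its mean over the Galois orbit of $P_i$ is at most $|\lambda|_v < 1$. By (\ref{Mean}), its mean over the Galois orbit of $P_i'$ tends to $1$. Proposition \ref{Equi} says that the two means have the same limit, a contradiction.
\end{proof}

\end{document}
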